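# On the Flux Equations Permitted by Hillert Nonequilibrium Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Hillert's combined law has one term for each independent internal process. Liu deduced from it a linear flux equation in which each flux responds only to its conjugate driving force. The present paper determines all flux equations that independent processes can produce at a given local state, for arbitrary increasing rate laws and any number of internal variables in steady state. A flux equation can be reproduced to any accuracy if and only if it derives from a dissipation potential that inherits a specified class of inequalities from the individual processes. Three explicit tests decide whether this demands more than reciprocity and convexity. For thermally activated processes, the response coefficients are classified to all orders. If all transfer coefficients lie between 1/3 and 2/3, the quadratic and cubic coefficients obey sharp inequalities beyond the Onsager relations. These inequalities disappear for any wider symmetric range. Away from boundary cases, all higher coefficients are free apart from their symmetries and are realized exactly by finitely many elementary processes.

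## Table of Contents

1. Introduction
2. Earlier work on flux equations
3. Hillert thermodynamics with coupled internal processes
4. Flux equations for arbitrary rate laws
5. Higher derivatives for thermally activated processes
6. Some consequences for cross phenomena
7. Summary

## 1 Introduction

Gibbs [1] wrote the combined law for equilibrium, where the external variables determine everything inside a system. Hillert [2] kept the internal variables and gave each internal process a driving force. In a tribute to Hillert, Liu [3] presented this extended law as a common basis for equilibrium and kinetics. He required each independent process to produce entropy and concluded that a flux is proportional to the gradient of its conjugate potential alone (Eqs. 7 and 27 of [3]).

That conclusion describes linear processes that each carry one molar quantity and share no internal variable. Interface reactions, electrode reactions and creep meet none of these conditions in general. The question is then which relations between measured fluxes and forces follow from the independence of the processes.

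The present paper answers this question, with Liu's equation and the Onsager relations as special cases. Theorems 1 and 2 treat arbitrary increasing rate laws and forces of any size. Theorem 3 treats the response coefficients of thermally activated processes.

## 2 Earlier work on flux equations

Onsager [4] obtained the symmetry of the linear coefficients from microscopic reversibility. Ågren [5] revisited it starting from a diagonal description of diffusion in the lattice-fixed frame. Liu's theory of cross phenomena [3,6] extended the diagonal description to all molar quantities. Following Chen and Mauro [7], Liu revised the theory in 2025 so that each component also carries its partial entropy [8]. These flux equations are all linear.

For nonlinear kinetics, Rice [9] showed that the fluxes derive from a potential if each rate depends on the applied forces only through its own driving force. Millar [10] had found the corresponding principle for electrical networks. These are necessary conditions. In the converse direction, Chua and Curtin [11] synthesized reciprocal piecewise-linear multiports, but with elements tailored to the target. In a material the rate laws are given, and the problem is to find what they can produce.

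Perturbation formulas for cubic response are known for composites [12,13], and Eq. 19 below is their discrete counterpart. The contribution here is the exact range of the coefficients, including those of higher order. The nonlinear relations of Andrieux and Gaspard [14] are of another kind, since they involve fluctuations as well as mean fluxes.

The duality used for Theorem 1 follows an idea of Kwapień [15], whose description of subspaces of quotients of $L_p$ corresponds to a single power law. A related duality is known in discrete optimization [16]. The theorem below requires no homogeneity and therefore covers activated kinetics.

## 3 Hillert thermodynamics with coupled internal processes

### 3.1 Driving forces and rate laws

With $m$ independent processes, the combined law reads

$$dU=\sum_a Y^a dX^a-\sum_{r=1}^m D_r\,d\xi_r \qquad \textit{Eq. 1}$$

where $Y^a$ are potentials, $X^a$ molar quantities, and $D_r$ the driving force for the advance $d\xi_r$.

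Let $F\in\mathbb R^n$ collect the drops or negative gradients of potentials imposed by the surroundings. Let $y\in\mathbb R^k$ collect potentials that the surroundings do not control, such as internal stresses or electric potentials, measured from equilibrium. A unit advance of process $r$ carries the amounts $a_r\in\mathbb R^n$ along $F$ and consumes the amounts $b_r\in\mathbb R^k$ of the quantities conjugate to $y$. Independence means that each rate is set by its own driving force:

$$D_r=a_r\cdot F+b_r\cdot y,\qquad \dot\xi_r=L_rf_r(D_r),\qquad L_r>0 \qquad \textit{Eq. 2}$$

The coefficients may depend on the local state, which is held fixed as $F$ and $y$ vary.

The rate laws $f_r$ are taken from a given nonempty family $\mathcal R$ of continuous, strictly increasing functions on $\mathbb R$ with $f(0)=0$. Thus $D_r\dot\xi_r\ge0$ for every process. In steady state nothing accumulates internally, and the measured flux is $J$:

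$$\sum_r b_r\dot\xi_r=0,\qquad J=\sum_r a_r\dot\xi_r \qquad \textit{Eq. 3}$$

The total dissipation is $\sum_rD_r\dot\xi_r=F\cdot J$. Any finite collection of processes obeying Eqs. 2 and 3 is called a *system*.

### 3.2 Dissipation potential

For each rate law put $\phi(x)=\int_0^xf$. This function is nonnegative, strictly convex, and tends to infinity in both directions. Define

$$\Phi(F)=\min_y\sum_rL_r\phi_r(a_r\cdot F+b_r\cdot y) \qquad \textit{Eq. 4}$$

The minimum is reached at a unique vector $(D_r)$, and its stationarity condition is the first part of Eq. 3. The function $\Phi$ is convex. Freezing $y$ at its optimal value gives a differentiable function that touches $\Phi$ from above. Hence $\Phi$ is differentiable and

$$J=\nabla\Phi \qquad \textit{Eq. 5}$$

This is the result of Millar and Rice. The dissipation potentials in Eq. 4 will be called *system potentials*. Three operations preserve them:

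1. sums with nonnegative weights, using separate internal variables;
2. linear substitutions of the forces;
3. passing from $G$ to $\min\{G(t):\pi t=F\}$, where $\pi$ is a surjective linear map.

In the third operation, coordinates on the kernel of $\pi$ become internal variables.

A finite function on $\mathbb R^n$ is called *attainable* if it is a pointwise limit of system potentials. A continuous flux equation is called attainable if it is a limit of fluxes of systems, uniformly on bounded sets.

Three standard facts about finite convex functions on $\mathbb R^n$ will be used [17, Theorems 10.8, 10.9 and 25.7]. Pointwise convergence is uniform on bounded sets. A sequence bounded at each point of a dense set has a convergent subsequence. If the functions and their limit are differentiable, the gradients also converge uniformly on bounded sets.

It follows that $J$ is attainable exactly when $J=\nabla\Phi$ with $\Phi$ attainable. One direction is the third fact, and the other follows by integrating the fluxes along rays.

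### 3.3 Reduction to elementary processes

Arbitrary real coefficients $a_r$ and $b_r$ may seem too generous. Call a system *elementary* if every driving force is a sum of at most three terms of the form $\pm F_i$ or $\pm y_l$, as for a reaction A + B ⇌ C.

**Lemma.** *Every system potential is a pointwise limit of potentials of elementary systems with rate laws from the same family. If the rate laws are smooth with $f'(0)>0$, each Taylor coefficient at $F=0$ converges as well.*

*Proof.* Discard redundant internal variables so that the matrix $B$ with rows $b_r$ is injective. The minimizer in Eq. 4 then stays bounded under small changes of $a_r$ and $b_r$, so $\Phi(F)$ depends continuously on them. In the smooth case the Taylor coefficients do too, by the implicit function theorem, since $\sum_rL_rf_r'(0)b_rb_r^T$ is invertible. The coefficients may therefore be assumed rational, with common denominator $M$.

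For each process introduce a new internal variable $z_r$. Write $M(z_r-D_r)=v_1+\dots+v_q$, where each $v_l$ is plus or minus one variable and repetitions are allowed. Introduce further internal variables $w_1,\dots,w_q$ and the expressions

$$E_1=v_1-w_1,\qquad E_l=w_{l-1}+v_l-w_l\quad(2\le l\le q),\qquad E_{q+1}=w_q$$

For fixed $F$ and $y$, the map $(w,z_r)\mapsto E$ is an affine bijection, and $z_r=D_r+M^{-1}\sum_lE_l$. Denote these expressions for process $r$ by $E_{rl}$. For any fixed $\phi$ of the family,

$$\sum_rL_r\phi_r(z_r)+\frac1\varepsilon\sum_{r,l}\phi(E_{rl}) \qquad \textit{Eq. 6}$$

defines an elementary system. Its minimum is at most $\Phi(F)$, as the choice $E=0$ shows. Hence its minimizers have $E\to0$ and bounded $y$ as $\varepsilon\to0$, and the minimum tends to $\Phi(F)$.

In the smooth case, use $(y,E)$ as coordinates and multiply the stationarity equations for $E$ by $\varepsilon$. The equations are then smooth through $\varepsilon=0$. At $\varepsilon=0$ and $F=0$, their Jacobian is block triangular with invertible diagonal blocks $\sum_rL_rf'_r(0)b_rb_r^T$ and $f'(0)I$. The flux $\sum_rL_ra_rf_r(z_r)$ is therefore smooth in $(\varepsilon,F)$ near zero, and at $\varepsilon=0$ it is the original flux. ∎

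## 4 Flux equations for arbitrary rate laws

### 4.1 Necessary and sufficient condition

A *process inequality* of $\mathcal R$ is a relation

$$\sum_ip_i\,\phi\Big(\sum_jt_{ij}x_j\Big)\le\sum_jq_j\,\phi(x_j) \qquad \textit{Eq. 7}$$

that holds for all real $x_j$ and every $\phi$ of the family. The sums are finite, and the constants satisfy $p_i,q_j\ge0$ and $t_{ij}\in\mathbb R$. Such an inequality concerns single processes and makes no reference to how they are coupled. Convexity and $\phi(0)\le0$ are examples valid for every family.

**Theorem 1.** *Let $\Phi\ge0$ be continuous on $\mathbb R^n$ and let $\lambda\ge1$. An attainable $\Psi$ with $\Psi\le\Phi\le\lambda\Psi$ exists if and only if every process inequality gives*

$$\sum_ip_i\,\Phi\Big(\sum_jt_{ij}F^j\Big)\le\lambda\sum_jq_j\,\Phi(F^j)\quad\text{for all }F^j\in\mathbb R^n \qquad \textit{Eq. 8}$$

*In particular, a continuous flux equation is attainable if and only if it is the gradient of a nonnegative function satisfying Eq. 8 with $\lambda=1$.*

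The case $\lambda>1$ says that the worst violation of a process inequality equals the smallest factor within which the given processes can reproduce $\Phi$.

*Proof of necessity.* For a system potential, let $y^j$ be optimal at $F^j$. Use $\sum_jt_{ij}y^j$ as a trial value at $\sum_jt_{ij}F^j$. Applying Eq. 7 to each process and summing with weights $L_r$ gives Eq. 8 with $\lambda=1$. This passes to a limit $\Psi$, and $\Psi\le\Phi\le\lambda\Psi$ then gives Eq. 8 for $\Phi$.

*Proof of sufficiency.* Fix $F^1,\dots,F^s$ spanning $\mathbb R^n$. The vectors of values of system potentials at these points form a convex cone in $\mathbb R^s$. The main step is to show that its closure meets the box $\prod_j[\Phi(F^j)/\lambda,\Phi(F^j)]$.

Suppose it does not. Some linear functional is then nonnegative on the cone and negative on the box. Let $q_j$ and $p_j$ be the positive and negative parts of its coefficients. Evaluating it on the cone and at the corner of the box where it is largest gives

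$$\sum_ip_i\Psi(F^i)\le\sum_jq_j\Psi(F^j)\quad\text{for every system potential }\Psi \qquad \textit{Eq. 9}$$

$$\sum_ip_i\Phi(F^i)>\lambda\sum_jq_j\Phi(F^j) \qquad \textit{Eq. 10}$$

Define $\pi:\mathbb R^s\to\mathbb R^n$ by $\pi e^j=F^j$, where $e^j$ are the unit vectors. Let $\mathcal T$ be the affine space of tuples $(t^i)$, indexed by those $i$ with $p_i>0$, such that $\pi t^i=F^i$. For any finite sum $G(t)=\sum_rL_r\phi_r(x^r\cdot t)$ on $\mathbb R^s$, define on $\mathcal T$ the convex function

$$H_G=\sum_ip_iG(t^i)-\sum_jq_jG(e^j)$$

The function $\Psi(F)=\min\{G(t):\pi t=F\}$ is a system potential with $\Psi(F^j)\le G(e^j)$. Eq. 9 therefore gives

$$\min_{\mathcal T}H_G\le0\quad\text{for every }G \qquad \textit{Eq. 11}$$

In fact a single point of $\mathcal T$ makes all $H_G$ nonpositive. To see this, take $G_0(t)=\sum_j\phi(t_j)$, for which $H_{G_0}$ has compact sublevel sets. If there were no common point, compactness would give finitely many $G_0,\dots,G_N$ and a $\delta>0$ with $\max_lH_{G_l}\ge\delta$ throughout $\mathcal T$.

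Consider the vectors in $\mathbb R^{N+1}$ that dominate $(H_{G_0},\dots,H_{G_N})$ componentwise at some point of $\mathcal T$. They form a convex set disjoint from $(-\infty,\delta)^{N+1}$. Separating the two sets gives weights $\omega_l\ge0$ of sum one with $\sum_l\omega_lH_{G_l}\ge\delta$ on $\mathcal T$. This contradicts Eq. 11 for $G=\sum_l\omega_lG_l$.

At the common point, the choices $G(t)=\phi(x\cdot t)$ show that Eq. 7 holds with $t_{ij}=(t^i)_j$. Since $\sum_jt_{ij}F^j=F^i$, Eq. 8 now contradicts Eq. 10. The closed cone therefore meets the box.

Finally, take a dense sequence in $\mathbb R^n$ that begins with a basis. For each $s\ge n$ choose a system potential whose values at the first $s$ points are within $1/s$ of the box. A subsequence converges to an attainable $\Psi$, and $\Psi\le\Phi\le\lambda\Psi$ holds everywhere by continuity. ∎

### 4.2 Rate laws that impose no further restriction

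Whether Theorem 1 demands more than convexity is decided by three process inequalities:

$$\phi(-x)\le C\phi(Cx),\qquad \phi(2x)\le C\phi(x),\qquad 2C\phi(x)\le\phi(Cx) \qquad \textit{Eq. 12}$$

The family *obeys* one of them if it holds with a single $C>1$ for all $x$ and all $\phi$ of the family. The first limits rectification, the second limits the sharpness of thresholds, and the third limits saturation. The last two are the $\Delta_2$ and $\nabla_2$ conditions of Orlicz space theory [18].

**Theorem 2.** *Every finite convex $\Phi\ge0$ on $\mathbb R^n$ with $\Phi(0)=0$ is attainable if and only if $\mathcal R$ obeys none of the inequalities in Eq. 12. If all rate laws are odd, every such even $\Phi$ is attainable if and only if $\mathcal R$ obeys neither the second nor the third.*

*Proof.* Any inequality obeyed by $\mathcal R$ is inherited by attainable functions. The function $F_1-1+e^{-F_1}$ violates all three for every $C$. Among even functions, $\cosh F_1-1$ violates the second and $\sqrt{1+F_1^2}-1$ violates the third. This proves necessity.

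For sufficiency, three rescaled single processes are constructed for each integer $N\ge2$. The $\phi$ and $x$ may differ from one construction to the next.

*A rectifying process.* Choose $\phi(-x)>N^2\phi(N^2x)$ and set $g_N(t)=N\phi(-Ntx)/\phi(-x)$. Then $g_N\le1/N$ on $[-N,0]$, and $g_N\ge N$ for $t\ge1/N$.

*A threshold process.* Choose $\phi(2x)>N^{2N}\phi(x)$. Divide the passage from $x$ to $2x$ into $N$ steps of ratio $2^{1/N}$. In one step, starting at $x'$, the value of $\phi$ grows by a factor above $N^2$. Then $v_N(t)=\phi(tx')/(N\phi(x'))$ is at most $1/N$ on $[0,1]$ and at least $N$ for $t\ge2^{1/N}$.

*A saturating process.* Choose $\phi(Cx)<2C\phi(x)$ with $C=N^{2N}$. The increasing function $\phi(tx)/t$ grows by a factor below 2 on $[1,C]$. It therefore grows by a factor below $2^{1/N}$ on some interval $[N^{2j},N^{2j+2}]$. With $x'=N^{2j+1}x$, the function $u_N(t)=\phi(tx')/\phi(x')$ lies between $2^{-1/N}t$ and $2^{1/N}t$ on $[1/N,N]$.

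Now fix $F^1,\dots,F^s$ spanning $\mathbb R^n$ and form the system potential

$$\Psi_N(F)=\min_{\sum_jt_jF^j=F}\Big[\sum_j\Phi(F^j)u_N(t_j)+\sum_jg_N(-t_j)+v_N\Big(\sum_jt_j\Big)\Big] \qquad \textit{Eq. 13}$$

The trial vector $e^i$ gives $\Psi_N(F^i)\le\Phi(F^i)+2/N$. For large $N$, the minimizers at $F^i$ must therefore satisfy $t_j>-1/N$ and $\sum_jt_j<2^{1/N}$. They are bounded, and every limit point has $t_j\ge0$ and $\sum_jt_j\le1$. Along any subsequence on which they converge,

$$\liminf\Psi_N(F^i)\ge\sum_jt_j\Phi(F^j)\ge\Phi(F^i)$$

where the last step uses convexity and $\Phi(0)=0$. Thus $\Psi_N(F^i)\to\Phi(F^i)$. The final step in the proof of Theorem 1 shows that $\Phi$ is attainable.

For odd rate laws, $u_N$ and $v_N$ are even. Replace the last two terms of Eq. 13 by $\sum_\sigma v_N(\sigma\cdot t)$, summed over $\sigma\in\{-1,1\}^s$. This costs at most $2^s/N$ at $e^i$ and forces $\sum_j|t_j|\le1$ in the limit. The lower bound becomes $\sum_j|t_j|\Phi(F^j)\ge\Phi(F^i)$, which holds because $\Phi$ is even and convex. ∎

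## 5 Higher derivatives for thermally activated processes

### 5.1 Classification of the response coefficients

With driving forces in units of $RT$, an activated process with transfer coefficient $\alpha\in[0,1]$ has the Butler–Volmer rate law

$$f(D)=e^{\alpha D}-e^{-(1-\alpha)D}=D+\frac\beta2D^2+\frac\gamma6D^3+\dots,\qquad\beta=2\alpha-1,\quad\gamma=\frac{1+3\beta^2}4 \qquad \textit{Eq. 14}$$

For $0\le\eta\le1$, let $\mathcal R_\eta$ consist of these laws with $|\beta|\le\eta$. The family $\mathcal R_0$ is Eyring's hyperbolic sine law. The family $\mathcal R_1$ includes the Wilson–Frenkel law $1-e^{-D}$ for interface motion.

Expand $\Phi=\sum_{j\ge2}\Phi_j/j!$, where $\Phi_j$ is a homogeneous polynomial of degree $j$. The form $\Phi_2$ contains the Onsager coefficients, and $\Phi_j$ gives the flux at order $j-1$. When $\eta=0$, all odd forms vanish and are omitted from the statements below.

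Let $\mathcal C_\eta$ be the set of triples given by finite sums

$$\begin{aligned}\Phi_2&=\sum_rL_r(\nu_r\cdot F)^2,\qquad\Phi_3=\sum_rL_r\beta_r(\nu_r\cdot F)^3,\\ \Phi_4&=\sum_rL_r\gamma_r(\nu_r\cdot F)^4-3\sum_l(F\cdot Q_lF)^2\end{aligned} \qquad \textit{Eq. 15}$$

Here $L_r>0$, $\nu_r\in\mathbb R^n$ and $|\beta_r|\le\eta$. The $Q_l$ are symmetric matrices such that, for all symmetric matrices $W$ and vectors $Z$,

$$\sum_l[\operatorname{tr}(Q_lW)]^2\le\sum_rL_r(\beta_r\,\nu_r\cdot W\nu_r-\nu_r\cdot Z)^2 \qquad \textit{Eq. 16}$$

**Theorem 3.** *The following hold for systems with rate laws in $\mathcal R_\eta$.*

*(a) The triples $(\Phi_2,\Phi_3,\Phi_4)$ that occur are exactly those in $\mathcal C_\eta$. This set is a convex cone with nonempty interior.*

*(b) Take any interior point of $\mathcal C_\eta$, any $K\ge4$, and arbitrary forms $\Phi_5,\dots,\Phi_K$. Some finite elementary system has exactly these coefficients.*

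*(c) If $\eta>1/3$, every triple with positive definite $\Phi_2$ is an interior point.*

*(d) If $\eta\le1/3$, then for every $F$*

$$\Phi_4\ge0,\qquad(1+3\eta^2)\,\Phi_3^2\le4\eta^2\,\Phi_2\Phi_4 \qquad \textit{Eq. 17}$$

*A single process with $|\beta|=\eta$ gives equality in the second relation. For $n=1$ and $\eta>0$, every triple with $\Phi_2>0$ that satisfies Eq. 17 strictly at $F=1$ is an interior point.*

*(e) The closure of $\mathcal C_0$ consists of the pairs with $\Phi_2\ge0$ and $\Phi_4$ a sum of fourth powers of linear forms. Write $M_{ghij}=\partial^3J_g/\partial F_h\partial F_i\partial F_j$ at $F=0$. For $n\le3$, the condition on $\Phi_4$ is equivalent to*

$$\sum_{g,h,i,j}M_{ghij}W_{gh}W_{ij}\ge0\quad\text{for all symmetric }W \qquad \textit{Eq. 18}$$

### 5.2 Quadratic and cubic response

*Proof of (a).* Give $\mathbb R^m$ the inner product $\langle u,v\rangle=\sum_rL_ru_rv_r$, and take products of vectors componentwise. Let $A$ have rows $a_r$, and let $\Pi$ be the orthogonal projection onto the range of $B$.

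Write $D=d+w$, where $d=(I-\Pi)AF$ and $w$ lies in the range of $B$. Define $\nu_r$ by $d_r=\nu_r\cdot F$. The steady-state condition is $\Pi f(d+w)=0$, so the implicit function theorem gives $w=-\frac12\Pi(\beta d^2)+O(|F|^3)$. Up to fourth order, the terms of Eq. 4 that contain $w$ are

$$\tfrac12\|w\|^2+\tfrac12\langle\beta d^2,w\rangle=-\tfrac18\|\Pi(\beta d^2)\|^2$$

Consequently

$$\Phi_2=\|d\|^2,\qquad\Phi_3=\langle d,\beta d^2\rangle,\qquad\Phi_4=\sum_rL_r\gamma_rd_r^4-3\|\Pi(\beta d^2)\|^2 \qquad \textit{Eq. 19}$$

Take an orthonormal basis $e_l$ of the range of $B$ and put $Q_l=\sum_rL_re_{lr}\beta_r\nu_r\nu_r^T$. Then Eq. 19 becomes Eq. 15. Let $h(W,Z)$ be the vector with components $\beta_r\nu_r\cdot W\nu_r-\nu_r\cdot Z$. Since $e_l$ is orthogonal to $d$ for every $F$, one has $\operatorname{tr}(Q_lW)=\langle e_l,h(W,Z)\rangle$. Eq. 16 is then Bessel's inequality.

Conversely, suppose Eqs. 15 and 16 hold with $k$ matrices $Q_l$. By Eq. 16, the map $h(W,Z)\mapsto(\operatorname{tr}Q_lW)_l$ is a well-defined linear contraction from a subspace of $\mathbb R^m$ to $\mathbb R^k$. Extend it by zero on the orthogonal complement. It is then represented by vectors $\tau_l$ with $\langle\tau_l,h(W,Z)\rangle=\operatorname{tr}(Q_lW)$, whose Gram matrix $\Gamma$ satisfies $\Gamma\le I$.

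Append $k$ processes with $L=1$, $\nu=0$ and $\beta=0$. In the new coordinates choose vectors $\sigma_l$ with Gram matrix $I-\Gamma$, so that the vectors $e_l=(\tau_l,\sigma_l)$ are orthonormal. Use them as the columns of $B$, and set $a_r=\nu_r$. The choice $W=0$ shows that $\Pi A=0$. The choice $W=FF^T$, $Z=0$ gives $\langle e_l,\beta d^2\rangle=F\cdot Q_lF$. Hence Eq. 19 reproduces the prescribed triple.

The set $\mathcal C_\eta$ is a convex cone because system potentials can be added and scaled. The powers $(\nu\cdot F)^j$ span the forms of degree $j$. Scaling $\nu$ separates the degrees, so no nonzero linear functional vanishes on the triples of all single processes. The cone therefore has nonempty interior. ∎

*Proof of (d).* If $d=0$, all three forms vanish at $F$. Otherwise, since $d$ is orthogonal to the range of $B$,

$$\|\Pi(\beta d^2)\|^2+\Phi_3^2/\Phi_2\le\|\beta d^2\|^2\le\eta^2\sum_rL_rd_r^4 \qquad \textit{Eq. 20}$$

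Insert the first inequality into Eq. 19 and use $\gamma-3\beta^2=(1-9\beta^2)/4$. This gives

$$\Phi_4\ge\frac{1-9\eta^2}4\sum_rL_rd_r^4+\frac{3\Phi_3^2}{\Phi_2} \qquad \textit{Eq. 21}$$

For $\eta\le1/3$ the right side is nonnegative. Multiplying by $4\eta^2\Phi_2$ and using $\eta^2\Phi_2\sum_rL_rd_r^4\ge\Phi_3^2$ from Eq. 20 gives Eq. 17.

A single process has $\Phi_3^2/(\Phi_2\Phi_4)=4\beta^2/(1+3\beta^2)$, which increases with $|\beta|$. For $n=1$, evaluate the forms at $F=1$ and choose $\beta$ to match this ratio and the sign of $\Phi_3$. Then $\nu=(\Phi_4/(\gamma\Phi_2))^{1/2}$ and $L=\Phi_2/\nu^2$ realize the triple. The strict inequalities thus define an open subset of $\mathcal C_\eta$. ∎

*Proof of (e).* For $\eta=0$, Eq. 16 with $Z=0$ forces $Q_l=0$. Replace $(L,\nu)$ by $(L\varepsilon^{-2},\varepsilon\nu)$ and let $\varepsilon\to0$. This retains only the quadratic form of a process. The replacement $(L\varepsilon^4,\nu/\varepsilon)$ retains only its quartic form. The two forms can therefore be chosen independently in the closure.

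Sums of fourth powers form a closed cone dual to the cone of nonnegative quartic forms. For $n\le3$, every nonnegative quartic form is a sum of squares of quadratic forms, by Hilbert's theorem. Both facts are given in [19]. Pairing $\Phi_4$ with the square of the quadratic form defined by $W$ gives Eq. 18. ∎

### 5.3 Response of higher order

The proof of (b) and (c) rests on systems with one force $x$ and potential $\psi(x)=\sum_j\psi_jx^j/j!$. It is first shown that $\psi_j$ can take both signs in three cases.

*Odd $j\ge3$ with $\eta>0$.* A single process has $\psi_j=\alpha^{j-1}-(1-\alpha)^{j-1}$, which has the sign of $\beta$.

*The case $j=4$ with $\eta>1/3$.* A single process has $\psi_4>0$. Now take two processes with $D_1=x+y$, $D_2=x-y$, $L_1=L_2=1$ and $\beta_1=-\beta_2=\eta$. Eq. 19 gives $\psi_4=(1-9\eta^2)/2<0$. As a check, direct minimization for $\eta=1$ gives $\psi=2\ln\cosh x$, for which $\psi_4=-4$.

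*Even $j\ge6$ with any $\eta$.* After rescaling, the Eyring potential is $\cosh u-1$. Place two such processes in series, with $\rho>0$:

$$\psi(x)=\min_u\Big[\cosh u-1+\frac{\cosh(\varepsilon(x-u))-1}{\rho\varepsilon^2}\Big]$$

The stationarity equation is smooth through $\varepsilon=0$. By the implicit function theorem, it suffices to find both signs at $\varepsilon=0$, where

$$x=u+\rho\sinh u,\qquad\psi'(x)=(x-u)/\rho \qquad \textit{Eq. 22}$$

Put $\theta=\rho\,\partial/\partial\rho$ at fixed $x$, and $\Delta=1+\rho\cosh u$. Differentiation gives

$$u_{xx}=-\frac{\rho\sinh u}{\Delta^3},\qquad\theta u=-\theta(\rho\sinh u)=-\frac{\rho\sinh u}\Delta,\qquad\theta\Delta=\frac{\rho\cosh u+\rho^2}\Delta$$

and hence

$$\theta^2u=(1-\rho^2)\,u_{xx} \qquad \textit{Eq. 23}$$

This is the hyperbolic version of an identity that underlies the Bessel series for Kepler's equation [20].

For odd $i$, let $\kappa_i(\rho)$ be the $i$th derivative of $u$ with respect to $x$ at zero. Then

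$$(1-\rho^2)\kappa_{i+2}=\theta^2\kappa_i,\qquad\kappa_1=\frac1{1+\rho},\qquad\kappa_3=-\frac\rho{(1+\rho)^4}$$

By induction, each $\kappa_i$ with $i\ge3$ is a rational function vanishing at $\rho=0$ and $\rho=\infty$. It has no pole for $\rho>0$, since $u$ is smooth there. As a function of $s=\ln\rho$, it therefore decays exponentially at both ends, together with its derivatives. None of these functions vanishes identically, since $\kappa_{i+2}\equiv0$ would make $\kappa_i$ affine in $s$ and hence zero, and so on down to $\kappa_3$.

Two integrations by parts now give, for $i\ge3$,

$$\int_{-\infty}^{\infty}s(1-e^{2s})\,\kappa_{i+2}\,ds=\int_{-\infty}^\infty s\,\frac{d^2\kappa_i}{ds^2}\,ds=0 \qquad \textit{Eq. 24}$$

The weight $s(1-e^{2s})$ is negative for all $s\ne0$, so $\kappa_{i+2}$ takes both signs. The same is then true of $\psi_j=-\kappa_{j-1}/\rho$ for every even $j\ge6$.

*Proof of (b) and (c).* Let $\mathcal K$ be the convex cone of tuples $(\Phi_2,\dots,\Phi_K)$ of elementary systems. By the Lemma, its closure contains the tuples of all systems.

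Let $\ell=\sum_j\ell_j(\Phi_j)$ be a nonzero linear functional that is nonnegative on this closure, and let $j$ be its highest degree. Apply it to the system potential $\psi(t\,a\cdot F)$ and let $t\to+\infty$. This gives

$$\psi_j\,\ell_j\big((a\cdot F)^j\big)\ge0$$

for every $a$ and every $\psi$. If $\psi_j$ can take both signs, $\ell_j$ vanishes on all $j$th powers and is zero, a contradiction. Thus $j\le4$ always, and $j=2$ when $\eta>1/3$.

A closed convex cone is the intersection of the homogeneous half-spaces containing it. The closure of $\mathcal K$ is therefore the closure of $\mathcal C_\eta$ times the whole space of higher forms. In finite dimensions a convex set has the same interior as its closure [17, Theorem 6.3], which proves (b).

When $\eta>1/3$, the half-spaces involve only $\Phi_2$. Every nonnegative quadratic form occurs as $\Phi_2$, which proves (c). ∎

## 6 Some consequences for cross phenomena

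### 6.1 The diagonal flux equation

Eq. 27 of [3] is the case of Eq. 2 with linear rate laws, no internal variables, and unit vectors $a_r$. The revised matrix in Eq. 16 of [8] results when the vector for component $i$ also carries the entropy $S_i$.

Neither form is forced by the absence of cross terms in Eq. 1. Two linear processes with $D_1=F_1-y$ and $D_2=F_2-y$ already give the familiar Nernst–Planck coupling $J_1=-J_2=L_1L_2(F_1-F_2)/(L_1+L_2)$.

A linear coupling can be removed by diagonalization, as emphasized in [8]. A nonlinear one in general cannot. Every convex $\phi$ obeys Popoviciu's inequality, which is known to fail for convex functions of several variables [21]:

$$\sum_{i=1}^3\phi(x_i)+3\phi\Big(\frac{x_1+x_2+x_3}3\Big)\ge2\sum_{i<j}\phi\Big(\frac{x_i+x_j}2\Big) \qquad \textit{Eq. 25}$$

Systems without internal variables inherit Eq. 25 term by term, and so do their limits.

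Now let $h_1,h_2,h_3$ be unit vectors at 120° in the plane, and put $\Phi(F)=\ln\big(\frac13\sum_ie^{h_i\cdot F}\big)$. This function is convex, nonnegative and zero at the origin. At the points $-2th_i$, the two sides of Eq. 25 grow as $3t$ and $6t$, so the inequality fails for large $t$.

No choice of basis, increasing rate laws, or number of processes can therefore approximate this flux equation without internal variables. With internal variables, Wilson–Frenkel processes attain it by Theorem 2, since their $\phi(x)=x-1+e^{-x}$ violates all of Eq. 12.

### 6.2 Three regimes of activated kinetics

For $\eta<1$ put $\delta=(1-\eta)/2$. Eq. 14 gives $e^{\delta|D|}-1\le|f(D)|\le e^{|D|}-1$. Hence $|f(-D)|\le|f(D/\delta)|$, and integration gives $\phi(-x)\le\delta\phi(x/\delta)$. The family thus obeys the first inequality of Eq. 12.

Theorems 2 and 3 then give the following restrictions beyond reciprocity and convexity. The Onsager matrix is taken to be positive definite in the middle column.

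| Range of transfer coefficients | Restrictions on response coefficients | Restrictions at finite forces |
|---|---|---|
| $0\le\eta\le1/3$ | Eqs. 15–17 | Present |
| $1/3<\eta<1$ | None at any finite order | Present |
| $\eta=1$ | None at any finite order | None, up to arbitrary accuracy |

These restrictions can be tested without knowing the mechanism. For a system of activated processes, a negative cubic coefficient of a direct effect shows that some transfer coefficient lies outside $[1/3,2/3]$.

For Eyring processes and two forces, Eq. 18 says that

$$\begin{pmatrix}M_{1111}&M_{1112}&M_{1122}\\M_{1112}&M_{1122}&M_{1222}\\M_{1122}&M_{1222}&M_{2222}\end{pmatrix}\ \text{is positive semidefinite} \qquad \textit{Eq. 26}$$

In particular, $0\le M_{1122}\le\sqrt{M_{1111}M_{2222}}$. This cross coefficient has a fixed sign and is bounded by two direct measurements. By Theorem 3, every positive definite matrix of this form occurs together with any positive definite Onsager matrix.

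### 6.3 Range of validity

The results concern steady internal variables and increasing rate laws at a fixed local state. If varying the forces also changes the $L_r$, as when concentrations are varied in mass-action kinetics, even Eq. 5 can fail [22,23]. That situation is outside the present treatment.

Theorem 1 involves infinitely many inequalities in general, and no finite list is claimed. Theorem 3 concerns finite systems, because Taylor coefficients need not survive a merely uniform limit. Its part (b) makes no claim on the boundary of $\mathcal C_\eta$.

## 7 Summary

The flux equations permitted by independent internal processes have been characterized for every family of increasing rate laws. They are exactly the gradients of dissipation potentials that inherit the process inequalities, and the linear diagonal equation is the simplest case. Convexity is the only requirement precisely when the family allows unlimited rectification, threshold sharpness and saturation.

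For thermally activated processes, inequalities beyond Onsager's appear in the quadratic and cubic response when the transfer coefficients are confined to $[1/3,2/3]$. Away from boundary cases, no further restriction appears at any higher order. Processes involving at most three potentials suffice for all the constructions.

## References

[1] J. W. Gibbs, On the equilibrium of heterogeneous substances, *Trans. Conn. Acad. Arts Sci.* 3 (1875–1878).

[2] M. Hillert, *Phase Equilibria, Phase Diagrams and Phase Transformations*, 2nd ed., Cambridge University Press, 2007.

[3] Z.-K. Liu, On Gibbs equilibrium and Hillert nonequilibrium thermodynamics, *J. Phase Equilib. Diffus.* 45 (2024) 965–985. Equation numbers refer to arXiv:2402.14231.

[4] L. Onsager, Reciprocal relations in irreversible processes. I, *Phys. Rev.* 37 (1931) 405–426.

[5] J. Ågren, The Onsager reciprocity relations revisited, *J. Phase Equilib. Diffus.* 43 (2022) 640–647.

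[6] Z.-K. Liu, Theory of cross phenomena and their coefficients beyond Onsager theorem, *Mater. Res. Lett.* 10 (2022) 393–439.

[7] L.-Q. Chen and J. C. Mauro, Entropy flow in thermoelectric/thermochemical transport, *MRS Bull.* 49 (2024) 665–670.

[8] Z.-K. Liu, Revising the theory of cross phenomena, arXiv:2507.10760 (2025).

[9] J. R. Rice, Inelastic constitutive relations for solids: an internal-variable theory and its application to metal plasticity, *J. Mech. Phys. Solids* 19 (1971) 433–455.

[10] W. Millar, Some general theorems for non-linear systems possessing resistance, *Philos. Mag.* 42 (1951) 1150–1160.

[11] L. O. Chua and D. J. Curtin, *Synthesis of Reciprocal Piecewise-Linear N-Port Resistors*, Memorandum UCB/ERL M78/84, University of California, Berkeley, 1978.

[12] D. Stroud and P. M. Hui, Nonlinear susceptibilities of granular matter, *Phys. Rev. B* 37 (1988) 8719.

[13] O. Levy, D. J. Bergman and D. G. Stroud, Harmonic generation, induced nonlinearity, and optical bistability in nonlinear composites, *Phys. Rev. E* 52 (1995) 3184.

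[14] D. Andrieux and P. Gaspard, A fluctuation theorem for currents and non-linear response coefficients, *J. Stat. Mech.* (2007) P02006.

[15] S. Kwapień, On operators factorizable through $L_p$ space, *Mém. Soc. Math. France* 31–32 (1972) 215–225.

[16] D. A. Cohen, M. C. Cooper, P. Creed, P. G. Jeavons and S. Živný, An algebraic theory of complexity for discrete optimization, *SIAM J. Comput.* 42 (2013) 1915–1939.

[17] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[18] M. M. Rao and Z. D. Ren, *Theory of Orlicz Spaces*, Marcel Dekker, 1991.

[19] B. Reznick, Sums of even powers of real linear forms, *Mem. Amer. Math. Soc.* 96 (1992), no. 463.

[20] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944, Chapter XVII.

[21] M. Bencze, C. P. Niculescu and F. Popovici, Popoviciu's inequality for functions of several variables, *J. Math. Anal. Appl.* 365 (2010) 399–409.

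[22] J. Bataille, D. G. B. Edelen and J. Kestin, Nonequilibrium thermodynamics of the nonlinear equations of chemical kinetics, *J. Non-Equilib. Thermodyn.* 3 (1978) 153–168.

[23] X. Xu, C. Li, Z. Xiong, B. Zheng, K. Yasuda and S. Komura, Extended Onsager's variational principle for nonlinear chemical reaction kinetics in active matter, arXiv:2611.01131 (2026).
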